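\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\Y}{\mathcal Y}
\newcommand{\I}{\mathcal I}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Weighted well-posedness for KP-I]{A Short Proof of Weighted
Well-Posedness for the Kadomtsev-Petviashvili I Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Colliander, Kenig and Staffilani
that the KP-I equation is locally well-posed, with a smooth flow map, for
small data of finite energy with $yu_0\in L^2$. The problem is reduced to
a single bilinear estimate at the level of $L^2$.
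\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the KP-I initial value problem (IVP)
\begin{equation}\label{ivp}
\left\{\begin{array}{l}
\partial_tu+\partial_x^3u-\partial_x^{-1}\partial_y^2u+\beta\partial_x(u^2)=0,\\
u(0,x,y)=u_0(x,y),\qquad (x,y)\in\R^2,
\end{array}\right.
\end{equation}
for a real function $u$, with the normalization $|\beta|=1$. The equation
goes back to \cite{KP}. It describes long water waves, under strong surface
tension, that depend weakly on $y$. The opposite sign in front of
$\partial_x^{-1}\partial_y^2$ gives KP-II.

Bourgain \cite{B} solved KP-II in $L^2$ by Picard iteration, and Hadac, Herr
and Koch \cite{HHK} reached a scale invariant space. For KP-I, Molinet, Saut
and Tzvetkov \cite{MST} showed that iteration fails in every anisotropic
Sobolev space. Ionescu, Kenig and Tataru \cite{IKT} nevertheless proved
global well-posedness in the energy space, and Guo and Molinet \cite{GM}
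simplified the proof and made the uniqueness unconditional. On that space the
flow is not uniformly continuous on bounded sets \cite{KTz}.

Colliander, Kenig and Staffilani \cite{CKS} proposed to restore smooth
dependence by means of a weight in $y$. Their main result is
Theorem~\ref{main} below. Ionescu later found that the bilinear estimate
behind it fails by a logarithm. A correct proof, with no loss of regularity
in the dependence on the data, was given in the forty-page paper \cite{CIKS}.
There the iteration is run in sums of Bourgain and local smoothing spaces,
with the derivatives and the weight built into the dyadic norms. That paper
is the closest earlier work, and we know of no other proof. Our aim is to
give a much shorter one.

We begin with the algebra of the equation. Let $(\xi,\mu,\tau)$ be dual to
$(x,y,t)$, and put
$$p=\mu/\xi,\qquad \omega=\xi^3+\mu^2/\xi,\qquad \sigma=\tau-\omega,\qquad
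w=1+|\xi|+|p|.$$
The operator $\LL=\partial_t+\partial_x^3-\partial_x^{-1}\partial_y^2$ has
symbol $i\sigma$, and its group $S(t)$ has symbol $e^{it\omega}$. We call
$|\sigma|$ the modulation. If three frequencies $\zeta_j=(\xi_j,\mu_j)$ add
up to zero, then $\sum\xi_j=\sum\xi_jp_j=0$, and we may define
\begin{equation}\label{lambda}
\lambda=\frac{p_2-p_1}{\xi_3}=\frac{p_3-p_2}{\xi_1}=\frac{p_1-p_3}{\xi_2}.
\end{equation}
The resonance function is then
\begin{equation}\label{res}
\Omega=\omega(\zeta_1)+\omega(\zeta_2)+\omega(\zeta_3)
=(3-\lambda^2)\,\xi_1\xi_2\xi_3.
\end{equation}
(Adding a constant to all the $p_j$ does not change $\sum\xi_jp_j^2$, so it
is enough to check this when $p_3=0$.) The zeros $\lambda=\pm\sqrt3$, which
KP-II does not have, are the source of the difficulty.

The energy space and the weighted space are
$$E=\{f: w\hat f\in L^2\},\qquad P=\{f:yf\in L^2\},$$
and $B_\delta$ is the open ball of radius $\delta$ about zero in $E\cap P$.
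As in \cite{CKS}, a solution is a function $u\in L^\infty([0,T];E)$ that
satisfies
\begin{equation}\label{duhamel}
u=S(t)u_0-\beta\,G\partial_x(u^2),\qquad Gh(t)=\int_0^tS(t-s)h(s)\,ds .
\end{equation}
The two remaining spaces in the statement are recalled just after it.

\begin{theorem}[{\cite[Theorem 1]{CKS}}]\label{main}
Let $T>0$ and $0<\epsilon<\frac14$. There is $\delta>0$ such that for each
$u_0\in B_\delta$ the IVP \eqref{ivp} has exactly one solution
$$u\in L^\infty([0,T];E\cap P)\cap C([0,T];(E\cap P)_{1-\epsilon})\cap
Z_{1-\epsilon}.$$
It satisfies $\|u\|_{Z_{1-\epsilon}}\le C\delta$, and $u_0\mapsto u$ is a
smooth map from $B_\delta$ to $C([0,T];(E\cap P)_{1-\epsilon})$.
\end{theorem}

\begin{definition}
For $L=2,4,8,\dots$ let $Q_L$ be the Fourier projection to
$L/2<|\sigma|\le L$, and let $Q_1$ project to $|\sigma|\le1$. Put
$I_0=[0,1]$ and $I_m=[2^{m-1},2^m]$ for $m\ge1$. Let $D$ run over the sets
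$$\{|\xi|\ge|p|/2,\ |\xi|\in I_m\},\qquad \{|\xi|<|p|/2,\ |\mu|\in I_m\},
\qquad m\ge0.$$
The norms of \cite{CKS} are
\begin{align*}
\|f\|_{B^{2,1}_s}&=\sum_D\|w^s\hat f\|_{L^2(D)},\\
\|f\|_{(E\cap P)_{1-\epsilon}}&=\|f\|_{B^{2,1}_{1-\epsilon}}
+\|yf\|_{B^{2,1}_{-\epsilon}},\\
\|f\|_{X_{s,1/2}}&=\sum_L\sum_DL^{1/2}\|w^s\widehat{Q_Lf}\|_{L^2(D\times\R)},\\
\|f\|_{Z_{1-\epsilon}}&=\|f\|_{X_{1-\epsilon,1/2}}+\|tf\|_{X_{1-\epsilon,1/2}}
+\|yf\|_{X_{-\epsilon,1/2}}.
\end{align*}
For a function on $[0,T]$, the last norm is the infimum over its extensions.
\end{definition}

\begin{remark}\label{embed}
Since $w\ge1+|\xi|+|p|\ge1+|\mu|^{1/2}$, we have
$\sum_D\sup_Dw^{-\eta}<\infty$ for every $\eta>0$. Hence $E\cap P$ embeds
continuously in $(E\cap P)_{1-\epsilon}$, and
\begin{equation}\label{Xbound}
\|f\|_{X_{-\epsilon,1/2}}\lesssim
\sum_LL^{1/2}\|w^{-\epsilon/2}\widehat{Q_Lf}\|_{L^2}.
\end{equation}
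Functions with $\hat f\in C_0^\infty(\{\xi\ne0\})$ are dense in $E\cap P$.
So the embedding also holds when $(E\cap P)_{1-\epsilon}$ is taken to be a
closure of Schwartz functions.
\end{remark}

We deduce Theorem~\ref{main} from a statement that also contains the
improvement obtained in \cite{CIKS}.

\begin{theorem}\label{strong}
For each $T>0$ there is $\delta>0$ such that for $u_0\in B_\delta$ the IVP
\eqref{ivp} has a solution $u\in C([0,T];E\cap P)$ with the following
properties.
\begin{enumerate}
\item[(i)] The map $u_0\mapsto u$ is real analytic from $B_\delta$ to
$C([0,T];E\cap P)$.
\item[(ii)] $\|u\|_{Z_{1-\epsilon}}\le C(\epsilon,T)\|u_0\|_{E\cap P}$ for
$0<\epsilon<1$.
\item[(iii)] Every solution in
$L^\infty([0,T];E\cap P)\cap L^2([0,T];L^\infty)$ with data $u_0$ equals $u$.
\end{enumerate}
\end{theorem}

Three observations make the proof short. First, $\partial_x$,
$\partial_x^{-1}\partial_y$ and the Galilean vector field
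$y+2t\partial_x^{-1}\partial_y$ commute with $\LL$ and obey a Leibniz rule on
$\partial_x(uv)$. Everything therefore follows from one $L^2$ estimate for
the operator $z\mapsto\partial_x(az)$.

Second, the frequency, the modulation and the extent in $y$ of the
coefficient $a$ can all be measured by one parameter $R$. A wave of
$x$-frequency $N\gg R$ resonates with such a piece of $a$ only if it travels
in $y$ at a speed comparable to $N$. It then crosses the strip
$|y|\lesssim R$ in time $R/N$, so sums over its modulations start at $N/R$
rather than at $1$. This removes the logarithm.

Third, on each level set of $\lambda$ the convolution integral is exactly the
trace of a product of three Hilbert--Schmidt operators. This gives the
resonant estimate in a few lines.

\begin{remark}
Several tools are borrowed. The use of the norm $L^\infty_yL^2_{x,t}$ against
the logarithmic divergence is from \cite{CIKS}, and the estimate for that norm
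is the Schr\"odinger smoothing effect of Kenig, Ponce and Vega \cite{KPV}.
The quadratic variation norm, its duality and Proposition~\ref{transfer} come
from \cite{KT,HHK}. The Galilean field is used for KP-I in \cite{HIT}, among
other places. Lemma~\ref{dyadic} is a cruder form of the bilinear estimates of
\cite[Section 5]{IKT}; see \cite{SS} for an approach through the nonlinear
Loomis--Whitney inequality. For $\lambda=\sqrt3$, the coordinates in
Lemma~\ref{trace} are the parametrization of the resonances by Zakharov and
Schulman \cite{ZS}. We prove everything we use except the Strichartz estimate
\eqref{str}. Like \cite{CIKS}, we make no claim about the auxiliary
Theorem~2 of \cite{CKS}, which concerns Besov data.
\end{remark}

All functions of the physical variables are real. The letters $L,N,R$ denote
powers of two, and $\|\cdot\|$ is the $L^2$ norm in all the variables present.
Implicit constants may depend on $T$, and remain valid when $T$ is decreased.
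Section~2 contains the linear estimates, Section~3 the bilinear estimate, and
Section~4 the proofs of the two theorems.

\section{The Linear Estimates}

We start from the Strichartz estimate \cite{S,BS}
\begin{equation}\label{str}
\|S(t)f\|_{L^4(\R^3)}\lesssim\|f\|_{L^2(\R^2)}.
\end{equation}
Let $z:\R\to L^2(\R^2)$ be right continuous with compact support. Its
\emph{profile} is $g(t)=S(-t)z(t)$, and we set
$$\|z\|_V^2=\sup_{t_0<\dots<t_n}\sum_{k=1}^n\|g(t_k)-g(t_{k-1})\|^2 .$$
This norm dominates $\sup_t\|z(t)\|$. Functions given on $[0,T]$ are set
equal to zero outside $[0,T)$.

\begin{proposition}[transfer estimates]\label{transfer}
If $z$ is supported in $[-1,T+1]$, then
$$\|z\|_{L^4}\lesssim\|z\|_V,\qquad \|Q_Lz\|\lesssim L^{-1/2}\|z\|_V .$$
\end{proposition}

\begin{proof}
Let $\|z\|_V=1$. For $n\ge0$ put $t_0=-2$ and
$$t_{k+1}=\inf\{t>t_k:\|g(t)-g(t_k)\|>2^{-n}\}.$$
At most $4^n$ of the times $t_1,t_2,\dots$ are finite. Let $g_n=g(t_k)$ on
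$[t_k,t_{k+1})$ and $g_n=0$ before $t_0$. Then $g_0=0$ and
$\|g(t)-g_n(t)\|\le2^{-n}$. So $g_{n+1}-g_n$ has $O(4^n)$ steps of norm
$O(2^{-n})$, and \eqref{str} gives
$\|S(t)(g_{n+1}-g_n)\|_{L^4}^4\lesssim4^{-n}$. Summing in $n$ proves the
first bound.

The second is clear for $L=1$. For $L>1$ and $s>0$, Plancherel's theorem gives
$$\int|e^{is\sigma}-1|^2|\hat z|^2\sim
\int_0^s\sum_{k\in\mathbb Z}\|g(t+ks+s)-g(t+ks)\|^2dt\le s,$$
and we average over $0<s<1/L$.
\end{proof}

Let $P_N$, $N\ge2$, be the projection to $N\le|\xi|<2N$, and let $P_1$ project
to $|\xi|<2$. Fix an even $\phi\in C_0^\infty(\R\setminus\{0\})$ with
$0\le\phi\le1$ and $\phi=1$ on $[\frac14,32]$. Let $\Pi_N$ be the multiplier
$\phi(\mu/N^2)$. Both $P_N$ and $\Pi_N$ are bounded on $L^1_yL^2_{x,t}$,
uniformly in $N$.

\begin{proposition}[smoothing effect]\label{smoothing}
For $f=P_Nf\in L^2$ and $h=P_Nh\in L^1_tL^2_{x,y}$,
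\begin{align}
\|\Pi_NS(t)f\|_{L^\infty_yL^2_{x,t}}&\lesssim N^{-1/2}\|f\|,\label{sm1}\\
\Big\|\Pi_N\int_{-\infty}^tS(t-s)h(s)\,ds\Big\|_{L^\infty_yL^2_{x,t}}
&\lesssim N^{-1}\|h\|_{L^1_yL^2_{x,t}}.\label{sm2}
\end{align}
The same bound holds with $\int_t^\infty$ in \eqref{sm2}.
\end{proposition}

\begin{proof}
Insert a factor $e^{-\eta(t-s)}$, $\eta>0$, in \eqref{sm2}. The resulting
operator has symbol
$$\frac{\phi(\mu/N^2)}{\eta+i\sigma}
=\frac{i\xi\,\phi(\mu/N^2)}{\mu}\cdot\frac{\mu}{\mu^2-\kappa^2},\qquad
\kappa^2=\xi(\tau-\xi^3-i\eta),\quad\operatorname{Im}\kappa>0.$$
Fix $(\xi,\tau)$ and invert the Fourier transform in $\mu$. The first factor
gives a function of $L^1_y$ norm $O(1/N)$. The second gives
$\frac i2\operatorname{sgn}(y)e^{i\kappa|y|}$, which is bounded by $\frac12$.
So the kernel in $y$ is $O(1/N)$, uniformly in $\xi,\tau,\eta$. Minkowski's
inequality and Plancherel's theorem in $(x,t)$ give \eqref{sm2} as $\eta\to0$.
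The reflection $(x,t)\mapsto(-x,-t)$ handles $\int_t^\infty$. Adding the two
bounds, we get \eqref{sm1} by $TT^*$.
\end{proof}

\begin{definition}
For functions on $[0,T]$ put
$$\|z\|_{F_N}=\|z\|_V+N^{1/2}\|\Pi_Nz\|_{L^\infty_yL^2_{x,t}},\qquad
\|z\|_F^2=\sum_{N\ge1}\|P_Nz\|_{F_N}^2.$$
Let $F$ be the Banach space of all $z\in C([0,T];L^2)$ with $\|z\|_F<\infty$.
\end{definition}

By orthogonality $\|z\|_V\le\|z\|_F$, so $F\subset L^4$.

\begin{proposition}[linear estimates in $F$]\label{linear}
For $h=P_Nh\in L^1([0,T];L^2)$,
\begin{equation}\label{dual}
\|Gh\|_{F_N}\lesssim\sup\Big\{\Big|\int hv\Big|:\ v=P_Nv,\
\|v\|_{F_N}\le1\Big\}.
\end{equation}
Moreover, for all $f\in L^2(\R^2)$ and $h\in L^2([0,T]\times\R^2)$,
\begin{equation}\label{easy}
\|S(t)f\|_F\lesssim\|f\|,\qquad\|Gh\|_F\lesssim\|h\|.
\end{equation}
\end{proposition}

\begin{proof}
Let $0\le t_0<\dots<t_n\le T$ and $f_k=P_Nf_k$. By \eqref{sm1} and
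disjointness in time,
\begin{equation}\label{atom}
v=\sum_k\mathbf 1_{[t_{k-1},t_k)}S(t)f_k\quad\text{satisfies}\quad
\|v\|_{F_N}^2\lesssim\sum_k\|f_k\|^2 .
\end{equation}
Call the supremum in \eqref{dual} $m(h)$. The increments of the profile of
$Gh$ are $f_k=\int_{t_{k-1}}^{t_k}S(-s)h(s)\,ds$. With this choice in
\eqref{atom} we have $\int hv=\sum\|f_k\|^2$. Hence
$\sum\|f_k\|^2\lesssim m(h)^2$, and so $\|Gh\|_V\lesssim m(h)$.

For the other half of the norm, take $q\in C_0^\infty((0,T)\times\R^2)$ with
$\|q\|_{L^1_yL^2_{x,t}}\le1$. Then
$$\int q\,\Pi_NGh=\int hv,\qquad
v(t)=\int_t^TS(t-s)\Pi_NP_Nq(s)\,ds .$$
Up to sign, the profile of $v$ has the same increments as that of
$G\Pi_NP_Nq$. The previous paragraph therefore gives
$\|v\|_V\lesssim m(\Pi_NP_Nq)\le N^{-1/2}$. Proposition~\ref{smoothing} gives
$\|\Pi_Nv\|_{L^\infty_yL^2_{x,t}}\lesssim N^{-1}$. Thus
$\|v\|_{F_N}\lesssim N^{-1/2}$, which proves \eqref{dual}.

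Finally, \eqref{easy} follows by square summing \eqref{atom} and \eqref{dual}
in $N$, since $m(P_Nh)\le T^{1/2}\|P_Nh\|$.
\end{proof}

\section{The Bilinear Estimates}

For functions on $\R^3$ we set
$$\|a\|_W=\|a\|_{L^2(\R;E\cap P)}+\|\LL a\|.$$
If this is finite, then $a=S(t)a(0)+G\LL a$ lies in $F\subset L^4$ on $[0,T]$.
In particular $az\in L^2$ for $z\in F$. The goal of this section is the
following estimate.

\begin{theorem}\label{bil}
For $a\in W$ and $z\in F$ we have $G\partial_x(az)\in F$ and
$$\|G\partial_x(az)\|_F\lesssim\|a\|_W\|z\|_F .$$
\end{theorem}

We need three lemmas. In the first two, $\zeta_1+\zeta_2+\zeta_3=0$ and
$\lambda$ is given by \eqref{lambda}.

\begin{lemma}[trace inequality]\label{trace}
For $f_1,f_2,f_3\ge0$ and measurable $\Lambda\subset\R$,
$$\int_{\lambda\in\Lambda}
\frac{f_1(\zeta_1)f_2(\zeta_2)f_3(\zeta_3)}{|\xi_1\xi_2\xi_3|^{1/2}}
\,d\zeta_1d\zeta_2\le\|f_1\|\|f_2\|\|f_3\|\int_\Lambda
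\frac{d\lambda}{|2\lambda|^{1/2}} .$$
\end{lemma}

\begin{proof}
Since $p_2=p_1+\lambda\xi_3$, we have
$d\zeta_1d\zeta_2=|\xi_2\xi_3|\,d\zeta_1d\xi_2d\lambda$. For fixed
$\lambda\neq0$, the map $\Phi(k,l)=(k-l,\lambda(k^2-l^2))$ is a bijection from
$\{k\ne l\}$ to $\{\xi\ne0\}$, with Jacobian $|2\lambda(k-l)|$. Define
$k_1,k_2,k_3$ by $\zeta_1=\Phi(k_2,k_3)$ and $\xi_2=k_3-k_1$. Then
$\zeta_2=\Phi(k_3,k_1)$, $\zeta_3=\Phi(k_1,k_2)$ and
$$d\zeta_1d\zeta_2=|2\lambda\xi_1\xi_2\xi_3|\,dk_1dk_2dk_3\,d\lambda .$$
The function $g_j(k,l)=|2\lambda(k-l)|^{1/2}f_j(\Phi(k,l))$ has the same $L^2$
norm as $f_j$. The left side of the lemma equals
$$\int_\Lambda\int_{\R^3}g_1(k_2,k_3)\,g_2(k_3,k_1)\,g_3(k_1,k_2)\,dk\,
\frac{d\lambda}{|2\lambda|^{1/2}},$$
and the inner integral is at most $\|g_1\|\|g_2\|\|g_3\|$ by Cauchy--Schwarz.
\end{proof}

\begin{lemma}[dyadic estimates]\label{dyadic}
Let $\|v_j\|=1$, with $\hat v_j$ supported in $|\sigma|\le L_j$, $j=1,2,3$.
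Assume that $|\xi|\le N/8$ on the support of $\hat v_1$, and that
$N/2\le|\xi|\le4N$ on the supports of $\hat v_2$ and $\hat v_3$. Let $\I$ be the
integral of $|\hat v_1\hat v_2\hat v_3|$ over the triples of space-time
frequencies with sum zero. For $K>0$, let $\I_K$ be the part with
$|\xi_1|\le K$. Then
\begin{align}
\I_K&\lesssim(K/N)^{1/2}(L_1L_2)^{1/2},\label{d1}\\
\I&\lesssim N^{-3/4}(L_1L_2L_{\min})^{1/4}L_{\max}^{1/2}.\label{d2}
\end{align}
\end{lemma}

\begin{proof}
On the domain of integration $\sigma_1+\sigma_2+\sigma_3=-\Omega$. By
Cauchy--Schwarz, $\I_K^2$ is at most the supremum over $(\zeta_3,\tau_3)$ of
the measure of the set of admissible $(\zeta_1,\tau_1)$. Given $\zeta_1$, the
variable $\tau_1$ ranges over a length at most $2\min(L_1,L_2)$. So for
\eqref{d1} it is enough to show, for $K\le N/8$, that
$$|\{\zeta_1:|\xi_1|\le K,\ |\Omega+\sigma_3|\le L_1+L_2\}|
\lesssim(L_1+L_2)K/N .$$
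Since $p_1=p_3+\lambda\xi_2$, we have $d\zeta_1=|\xi_1\xi_2|\,d\xi_1d\lambda$.
Where $|\lambda|\ge1$, integrate first in $\lambda$ and use
$|\partial_\lambda\Omega|\ge2|\xi_1\xi_2\xi_3|$. Where $|\lambda|\le1$,
integrate first in $\xi_1$ and use $|\xi_1\xi_2|\lesssim KN$ together with
$$|\partial_{\xi_1}\Omega|=(3-\lambda^2)|\xi_3||2\xi_1+\xi_3|\gtrsim N^2 .$$
Both parts obey the required bound.

Now consider the part of $\I$ with $M<|\xi_1|\le2M$. By Young's inequality,
the integral in the $\tau_j$ is $O(L_{\min}^{1/2}f_1f_2f_3)$, where
$f_j(\zeta)=\|\hat v_j(\zeta,\cdot)\|_{L^2_\tau}$. By \eqref{res}, it vanishes
unless $|3-\lambda^2|\le\alpha=12L_{\max}/(MN^2)$. For every $\alpha>0$ the
integral of $|\lambda|^{-1/2}$ over this set is $O(\alpha)$. So
Lemma~\ref{trace} bounds this part by a multiple of
$L_{\min}^{1/2}(MN^2)^{1/2}\alpha$. Summing over $M=K,2K,4K,\dots$, we find
$$\I-\I_K\lesssim K^{-1/2}N^{-1}L_{\min}^{1/2}L_{\max}.$$
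Adding \eqref{d1} and optimizing in $K$ gives \eqref{d2}.
\end{proof}

The third lemma is the only place where the weight is used in this section.
Put $\chi_R(y)=\sin(y/R)/(y/R)$. This function has spectrum in $[-1/R,1/R]$,
and $\|\chi_R\|_{L^2_y}\sim R^{1/2}$. We shall also use
\begin{equation}\label{shift}
|\omega(\xi,\mu+\nu)-\omega(\xi,\mu)|\le2|p\nu|+\nu^2/|\xi| .
\end{equation}

\begin{lemma}[decomposition of the coefficient]\label{decomp}
Let $\|a\|_W\le1$. There are functions $b_R$, $R\ge1$, with
$\|b_R\|\lesssim R^{-1}$, such that $b_R$ and $\chi_R^2b_R$ have Fourier
support in
\begin{equation}\label{supp}
|\xi|\le R,\qquad|p|\le5R,\qquad|\sigma|\le25R,
\end{equation}
and the partial sums $a_R=\sum_{1\le R'\le R}\chi_{R'}^2b_{R'}$ satisfy
\begin{equation}\label{tail}
\sum_{R\ge1}R^2\|a-a_R\|^2\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $(\xi,\tau)$, Heisenberg's inequality reads
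$$\|\hat a\|_{L^2_\mu}^2\le2|\xi|\,\|p\hat a\|_{L^2_\mu}
\|\partial_\mu\hat a\|_{L^2_\mu}.$$
Therefore $\|\rho\hat a\|\lesssim1$, where
$$\rho=\max(1,|\xi|,|p|,|\sigma|,|\xi|^{-1/2}).$$
Let $M_R$ be the Fourier projection to $\rho\le R$, so that $M_{1/2}=0$. Define
$$b_R=M_Ra-\cos^2(y/R)\,M_{R/2}a .$$
Since $\chi_{R/2}=\chi_R\cos(y/R)$, the partial sums telescope to
$a_R=\chi_R^2M_Ra$. The identity
$$b_R=(M_R-1)a+\sin^2(y/R)\,a+\cos^2(y/R)(1-M_{R/2})a$$
gives $\|b_R\|\lesssim R^{-1}(\|\rho\hat a\|+\|ya\|)$. The Fourier supports in
question lie in the set $\{\rho\le R\}$ shifted in $\mu$ by at most $4/R$.
There $|\xi|\ge R^{-2}$, so \eqref{shift} gives \eqref{supp}. Finally,
$$\|a-a_R\|\le\|(1-M_R)a\|+\|\min(1,y^2/R^2)\,a\| .$$
This implies \eqref{tail}, because $\sum_{R<\rho}R^2\lesssim\rho^2$ and
$\sum_RR^2\min(1,y^4/R^4)\lesssim y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bil}]
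Let $\|a\|_W=1$. By \eqref{dual}, we must bound $N|\int azz_3|$, for
$z_3=P_Nz_3$ with $\|z_3\|_{F_N}\le1$, by a sequence whose $\ell^2_N$ norm is
$O(\|z\|_F)$. Continuity in time then follows, since each
$P_NG\partial_x(az)$ is continuous.

Put $R_0=2^{-10}N$, with $a_{R_0}=0$ if $R_0<1$. By
Proposition~\ref{transfer},
$$N\Big|\int(a-a_{R_0})zz_3\Big|\le N\|a-a_{R_0}\|\,\|z\|_{L^4}\|z_3\|_{L^4}
\lesssim N\|a-a_{R_0}\|\,\|z\|_F,$$
and this is square summable by \eqref{tail}. In $\int a_{R_0}zz_3$ only the
pieces $z_2=P_{N'}z$ with $N'\in\{N/2,N,2N\}$ contribute. Normalize
$\|z_2\|_{F_{N'}}=1$. It suffices to prove
\begin{equation}\label{goal}
N\Big|\int\chi_R^2b_R\,z_2z_3\Big|\lesssim R^{-1/16}+(R/N)^{1/4},
\qquad1\le R\le2^{-10}N,
\end{equation}
because the sum of the right side over $R$ is bounded.

Write $\Pi z_2=\Pi_{N'}z_2$ and $\Pi z_3=\Pi_Nz_3$, and split each $z_j$ as
$\Pi z_j+(1-\Pi)z_j$. Both parts have $V$ norm at most one. We shall decompose
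the two factors into pieces of modulation at most $L_2$ and $L_3$, and apply
Lemma~\ref{dyadic} with $L_1=25R$. The two factors play symmetric roles, so we
treat only the terms with $L_2\le L_3$.

\smallskip\noindent
{\bf Case A: at least one factor is $(1-\Pi)z_j$.}
For that factor, $|p_j|\le|\xi_j|/4$ or $|p_j|\ge8|\xi_j|$. By \eqref{supp} we
have $\frac12\le|\xi_2/\xi_3|\le2$ and
$|p_1|\le\min(|\xi_2|,|\xi_3|)/100$. So \eqref{lambda} gives $|\lambda|\le1$ or
$|\lambda|\ge2$, and hence $|\Omega|\gtrsim|\xi_1|N^2$.

Apply $Q_{L_2}$ and $Q_{L_3}$ to the two factors. Since
$|\Omega|\le L_1+L_2+L_3\lesssim RL_3$, only
$|\xi_1|\le K\sim\min(R,RL_3/N^2)$ contributes. By \eqref{d1} and
Proposition~\ref{transfer}, the corresponding term is at most a multiple of
\begin{align*}
N\Big(\frac KN\Big)^{1/2}\frac{(RL_2)^{1/2}}{R\,(L_2L_3)^{1/2}}
&\lesssim\min\big((N/L_3)^{1/2},N^{-1/2}\big)\\
&\le N^{-1/4}L_3^{-1/8}.
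\end{align*}
The sum over $1\le L_2\le L_3$ is $O(N^{-1/4})$, which is acceptable in
\eqref{goal}.

\smallskip\noindent
{\bf Case B: the factors are $\Pi z_2$ and $\Pi z_3$.}
We attach one $\chi_R$ to each of them. The smoothing part of the norm gives
$$\|\chi_R\Pi z_j\|\le\|\chi_R\|_{L^2_y}\|\Pi z_j\|_{L^\infty_yL^2_{x,t}}
\lesssim(N/R)^{-1/2}.$$
On the Fourier support of $\Pi z_j$ we have $|\xi|\sim|p|\sim N$. By
\eqref{shift}, multiplication by $\chi_R$ changes $\sigma$ by $O(N/R)$. So
Proposition~\ref{transfer} gives $\|Q_L(\chi_R\Pi z_j)\|\lesssim L^{-1/2}$ for
$L\gg N/R$. Collecting all modulations up to $N/R$ in one piece, we obtain
$$\chi_R\Pi z_j=\sum_{L\ge N/R}z_{j,L},\qquad\|z_{j,L}\|\lesssim L^{-1/2},$$
where $z_{j,L}$ has modulation at most $L$. Write $L_j=\ell_jN/R$, so that
$1\le\ell_2\le\ell_3$, and let $\mathcal T=N|\int b_Rz_{2,L_2}z_{3,L_3}|$. By
\eqref{d2},
\begin{equation}\label{T}
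\mathcal T\lesssim N^{1/4}\,
\frac{(RL_2L_{\min})^{1/4}L_{\max}^{1/2}}{R\,(L_2L_3)^{1/2}} .
\end{equation}

\noindent
{\bf Case B1: $L_3\le R$.} Here $L_{\min}\le L_2$ and $L_{\max}\sim R$, so
$$\mathcal T\lesssim(N/R)^{1/4}L_3^{-1/2}=(R/N)^{1/4}\ell_3^{-1/2}.$$

\noindent
{\bf Case B2: $L_3>R$.} Here $L_{\min}\lesssim R$ and $L_{\max}\sim L_3$, so
\eqref{T} gives $\mathcal T\lesssim N^{1/4}R^{-1/2}L_2^{-1/4}\le R^{-1/4}$.
Also, \eqref{d1} with $K=R$ gives
$\mathcal T\lesssim(N/L_3)^{1/2}=(R/\ell_3)^{1/2}$. The geometric mean of these
bounds with weights $\frac34$ and $\frac14$ is
$$\mathcal T\lesssim R^{-1/16}\ell_3^{-1/8}.$$

In both subcases the sum over dyadic $1\le\ell_2\le\ell_3$ converges, and
\eqref{goal} follows.
\end{proof}

\section{Proof of Theorem \ref{main} and Theorem \ref{strong}}

\begin{proof}[Proof of Theorem \ref{strong}]
Let $J=y+2t\partial_x^{-1}\partial_y=S(t)\,y\,S(-t)$, and let $A$ run over the
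four operators $1$, $\partial_x$, $\partial_x^{-1}\partial_y$, $J$. We work in
the Banach space $\Y\subset C([0,T];E\cap P)$ with norm
$$\|u\|_\Y=\sum_A\|Au\|_F+\|\LL u\|_{L^2([0,T]\times\R^2)} .$$
By \eqref{easy}, $\|S(t)u_0\|_\Y\lesssim\|u_0\|_{E\cap P}$. Fix
$\psi\in C_0^\infty(-1,T+1)$ equal to one on $[0,T]$, and extend $u\in\Y$ by
$$\tilde u(t)=\psi(t)S(t-t^*)u(t^*),$$
where $t^*$ is the point of $[0,T]$ nearest to $t$. If $g$ is the profile of
$Au$, then the profile of $A\tilde u$ is $\psi(t)g(t^*)$. Since $\psi$ and
$t\psi$ are Lipschitz,
\begin{equation}\label{ext}
\|\tilde u\|_W+\|A\tilde u\|_V+\|tA\tilde u\|_V\lesssim\|u\|_\Y .
\end{equation}

\smallskip\noindent
{\bf Existence and (i).} Let $u,v\in\Y$. For $A=\partial_x$ we have
$A\partial_x(uv)=\partial_x(u\,Av+v\,Au)$. For $A=\partial_x^{-1}\partial_y$
and for $A=y$, and hence for $A=J$, we have
$$A\partial_x(uv)=\partial_x(u\,Av+v\,Au)-u_x\,Av-v_x\,Au .$$
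These identities are immediate for smooth functions. They extend by
mollification, since each product has both factors in $L^4$. In particular
$P_NA\partial_x(uv)\in L^2$. As $A$ is closed and commutes with the linear
flow, it follows that $AP_NG\partial_x(uv)=P_NGA\partial_x(uv)$.

We estimate the terms in divergence form, including the case $A=1$, by
Theorem~\ref{bil} with $a=\tilde u$ or $a=\tilde v$. The other terms are in
$L^2$, and we use \eqref{easy}. Also $\LL G\partial_x(uv)=u_xv+uv_x\in L^2$.
Altogether,
$$\|G\partial_x(uv)\|_\Y\lesssim\|u\|_\Y\|v\|_\Y .$$
For small $\delta$ the contraction principle now solves \eqref{duhamel}, with
$\|u\|_\Y\lesssim\|u_0\|_{E\cap P}$. Since the nonlinearity is a bounded
quadratic map, $u$ is a convergent power series in $u_0$ with values in $\Y$.

\smallskip\noindent
{\bf Proof of (ii).} Put $d=\|u_0\|_{E\cap P}$, and let $\mathbf w$ be the
multiplier with symbol $w$. Let $f$ be one of
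$\mathbf w\tilde u$, $\mathbf w(t\tilde u)$, $y\tilde u$. We must show that
$\|f\|_{X_{-\epsilon,1/2}}\lesssim d$. By \eqref{ext},
Proposition~\ref{transfer} and the formula
$y=J-2t\partial_x^{-1}\partial_y$,
\begin{equation}\label{half}
\|Q_Lf\|\lesssim L^{-1/2}d .
\end{equation}
Next we claim that $\|\mathbf w^{-1}\LL f\|\lesssim d$. We have
$$\LL\tilde u=-\beta\mathbf 1_{[0,T]}\partial_x(u^2)
+\psi'(t)S(t-t^*)u(t^*),$$
and the last term is $O(d)$ in $L^2(\R;E\cap P)$. For the first two choices of
$f$ the claim follows from $\|\LL\tilde u\|\lesssim d$ and
$\LL(t\tilde u)=t\LL\tilde u+\tilde u$. For the third, use
$$\LL(y\tilde u)=y\LL\tilde u-2\partial_x^{-1}\partial_y\tilde u,\qquad
y\partial_x(u^2)=\partial_x(u\cdot yu),$$
together with $\|u\cdot yu\|\le\|u\|_{L^4}\|yu\|_{L^4}\lesssim d^2$.

The claim and \eqref{half} give $\|\mathbf w^{-1}Q_Lf\|\lesssim L^{-1}d$ for all
$L\ge1$. By H\"older's inequality,
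$$\|\mathbf w^{-\epsilon/2}Q_Lf\|\le\|Q_Lf\|^{1-\epsilon/2}
\|\mathbf w^{-1}Q_Lf\|^{\epsilon/2}\lesssim L^{-1/2-\epsilon/4}d,$$
and \eqref{Xbound} gives (ii).

\smallskip\noindent
{\bf Proof of (iii).} Let $v$ be a solution in the class of (iii). Then
$\LL v=-2\beta vv_x\in L^2$. So $z=v-u$ satisfies $\LL z\in L^2$ and
$z=G\LL z\in F$, and
$$z=-\beta\,G\partial_x\big((2u+z)z\big).$$
Let $[0,t_0]$ be the largest initial interval on which $z$ vanishes, and
suppose that $t_0<T$. For small $\eta>0$, let $\varphi(t)$ be one for
$t\le t_0+\eta$, zero for $t\ge t_0+2\eta$, and linear in between. Put
$c(\eta)=\|\LL z\|_{L^2([t_0,t_0+2\eta]\times\R^2)}$. Then
$\|z(t)\|\le(2\eta)^{1/2}c(\eta)$ for $t\le t_0+2\eta$, and therefore
$$\|\varphi z\|_W\lesssim\eta^{1/2}\|z\|_{L^\infty(E\cap P)}+c(\eta)
\longrightarrow0\quad\text{as }\eta\to0 .$$
Thus $a=2\tilde u+\varphi z$ has $\|a\|_W\lesssim\delta$ for small $\eta$, and
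$a=2u+z$ on $[0,t_0+\eta]$. If $\delta$ is small, Theorem~\ref{bil} on this
interval gives $\|z\|_F\le\frac12\|z\|_F$. So $z$ vanishes there, which
contradicts the choice of $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Existence, the bound in $Z_{1-\epsilon}$ and smooth dependence follow from
Theorem~\ref{strong} and Remark~\ref{embed}. For uniqueness it is enough, by
(iii), to show that $X_{1-\epsilon,1/2}\subset L^4_tL^\infty_{x,y}$.

Let $f$ have Fourier support in $\{w\le R,\ |\sigma|\le L\}$. We can write
$f=\int_{|s|\le L}e^{ist}S(t)f_s\,ds$ with $\int\|f_s\|^2ds\sim\|f\|^2$, so
\eqref{str} gives $\|f\|_{L^4}\lesssim L^{1/2}\|f\|$. The set $\{w\le R\}$ lies
in a rectangle of area $4R^3$, so Bernstein's inequality gives
$\|f\|_{L^4_tL^\infty_{x,y}}\lesssim R^{3/4}L^{1/2}\|f\|$. Decomposing a general
$v$ dyadically in $w$ and in $\sigma$, we conclude that
$$\|v\|_{L^4_tL^\infty_{x,y}}\lesssim\sum_{R\ge1}R^{\epsilon-1/4}
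\|v\|_{X_{1-\epsilon,1/2}},$$
and the sum converges because $\epsilon<\frac14$.
\end{proof}

\end{document}
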